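\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
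\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trace}{trace}

\title{Information bounds and efficient inference for nonlinear\\ stochastic evolution equations observed under noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much a noisy observation of a nonlinear stochastic partial differential equation (SPDE) reveals about its coefficients. The signal is not Gaussian, its laws under different parameters may be mutually singular, and the likelihood is not explicit. We bound the Fisher information and the Hellinger distance by the parameter sensitivity of the flow over short time windows. A second general inequality reduces the information to a Gaussian projection whenever the tangent flow is close to a semigroup on these windows. For the stationary Kardar--Parisi--Zhang (KPZ) equation the resulting bound is attained, including its constant. We prove local asymptotic normality at every value of the diffusivity, the noise strength and the coupling constant, compute the Fisher matrix, and construct an efficient estimator from local quadratic and cubic statistics. At noise level $\eps\to0$ and for any observation time $T\ge1$, the optimal rate for the coupling constant is $T^{-1/2}\eps^{1/2}$. The main tools are Malliavin integration by parts, the Cole--Hopf transform and the Kipnis--Varadhan inequality.
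\end{abstract}

\section{Introduction}

The standard model for the height of a randomly growing interface over the circle $\T=\R/\mathbb Z$ is the equation of \citet{KPZ},
\begin{equation}\label{EqKPZ}
\partial_tX=\nu\,\partial_x^2X+\lambda(\partial_xX)^2+\sigma\dot W,
\end{equation}
where $\dot W$ is space-time white noise. Its solution is not differentiable, so \eqref{EqKPZ} is a singular SPDE. It is given a meaning by the Cole--Hopf transform or by renormalisation \citep{BG,Hairer}. Suppose that the interface is recorded with measurement errors,
\begin{equation}\label{EqY}
dY_t=X_t\,dt+\eps\,dV_t,\quad t\in[0,T],
\end{equation}
where $\dot V$ is a second, independent white noise. We want to know how accurately $\theta=(\nu,\sigma,\lambda)$ can be recovered from $Y$. The same question arises for every nonlinear SPDE that is fitted to data.

For linear equations $dX_t=A_\theta X_tdt+dW_t$, a minimax theory under \eqref{EqY} is due to \citet{PR25}. They bound the Hellinger distance of the Gaussian observation laws in terms of the generators and attain the resulting rates in many parametric problems. In dimension one these rates are $T^{-1/2}\eps^{3/4}$ for a diffusivity and $T^{-1/2}\eps^{1/4}$ for a transport coefficient. A space-dependent diffusivity is estimated in \citet{PR24}. Nonlinear SPDEs have mainly been studied without measurement errors, see \citet{CGH}, \citet{ACP}, \citet{GR} and, for the diffusivity in rough Burgers-type equations, \citet{COT}. In the physics literature, fitting \eqref{EqKPZ} to interface data goes back at least to \citet{LS}.

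Neither of the usual routes to an information bound is open for \eqref{EqKPZ}--\eqref{EqY}. Covariance operators do not determine the law of $Y$. Girsanov's theorem for the signal gives nothing either, because the laws of $X$ are mutually singular. The information is finite only thanks to the measurement noise, and the likelihood involves an infinite-dimensional nonlinear filter. Efficiency under noisy or partial observation is understood for finite-dimensional signals, see e.g.\ \citet{GJ01}, \citet{Reiss} and \citet{GG}. We are not aware of such a result for a nonlinear SPDE with singular signal laws.

Our first result, Theorem \ref{ThmInfo}, is a non-asymptotic bound for general signals driven by $\sigma\,dW$. Let $G_{s,t}$ be the derivative of $X_t$ with respect to a change of the parameter during $[s,t]$ only. Then the Fisher information satisfies
\[
I(\theta)\le\frac2{\eps^2}\int_0^T\sup_{t-\eps/\sigma\le s\le t}\E\norm{G_{s,t}}^2\,dt .
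\]
The long-time stability of the dynamics and of the filter does not enter. We represent the score as the conditional expectation of a Malliavin weight, an idea taken from \citet{Gobet} and, for hidden processes, \citet{GG08}. The bound comes from a particular choice of this weight.

To find exact constants we must also know which part of the weight is removed by conditioning on $Y$. Theorem \ref{ThmNull} shows that fluctuations which are invisible in a linear model remain almost invisible in the nonlinear one. It only requires that the tangent flow stays close to the linear semigroup for short times.

\begin{table}\centering
\begin{tabular}{|l|l|l|}
\hline
parameter & optimal rate & optimal asymptotic variance\\\hline
diffusivity $\nu$ & $T^{-1/2}\eps^{3/4}$ & $63\,\nu^{5/2}\sigma^{-3/2}/(8c_2)$\\
noise strength $\sigma$ & $T^{-1/2}\eps^{3/4}$ & $15\,\nu^{1/2}\sigma^{1/2}/(8c_2)$\\
coupling constant $\lambda$ & $T^{-1/2}\eps^{1/2}$ & $\nu^3\sigma^{-3}/c_3$\\\hline
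\end{tabular}
\caption{Joint estimation of the KPZ coefficients as $\eps\to0$, for arbitrary $T\ge1$. The constants $c_2,c_3$ are given in \eqref{EqConst}.}\label{Tab}
\end{table}

For the KPZ equation this leads to a complete answer. Theorem \ref{ThmKPZ} establishes local asymptotic normality at every $\theta$ and provides an efficient estimator. Table \ref{Tab} lists the rates and variances. The information on $(\nu,\sigma)$ is the same as in the linear equation, so an unknown nonlinearity costs nothing asymptotically. The information on $\lambda$ is carried by third moments that change sign under time reversal. The estimator matches three local empirical moments to their expectations and needs no filtering.

The sharp results are proved for the KPZ equation with stationary slope, and we do not verify the general hypotheses for other singular equations. The nonparametric conjecture of \citet{PR25} is not addressed here.

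Sections \ref{SecInfo} and \ref{SecNull} contain the two general inequalities. Section \ref{SecKPZ} states the result for the KPZ equation and defines the estimator. The score is expanded in Section \ref{SecScore} and the proof is completed in Section \ref{SecLAN}. Appendix \ref{AppNot} lists notation, Appendix \ref{AppProofs} contains the proofs of the technical lemmas, and Appendix \ref{AppAux} states the facts on the KPZ equation that we take from the literature.

\section{Hellinger bounds for nonlinear signals}\label{SecInfo}

Let $W,V$ be cylindrical Brownian motions on a separable real Hilbert space $\HH$, and let the $\sigma$-field $\cF_0$ carry the initial condition. All three are independent and generate the filtration $(\cF_t)$. We regard $B=(W,V)$ as an isonormal process on $L^2([0,T];\HH^2)$. Its Malliavin derivative and divergence, with $\cF_0$ frozen, are $D=(D^W,D^V)$ and $\delta$, see \citet{Nualart}.

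The signal is a family of random variables $X^\theta(\phi)$, determined by $\cF_0$ and $W$ and indexed by a set of test functions $\phi\in L^2([0,T];\HH)$. It may thus be distribution-valued. We observe all $Y(\phi)=X^\theta(\phi)+\eps V(\phi)$, where $\eps>0$, and write $\PP_\theta$ for their joint law.

\begin{assumption}\label{Ass}
The parameter ranges over an open interval. For each $\theta$ there are a number $\sigma>0$, an $\HH$-valued process $\partial_\theta X_t$ and bounded operators $J_{s,t}$, $0\le s\le t\le T$, both jointly measurable and determined by $\cF_0$ and $W$ up to time $t$, such that:
\begin{enumerate}
\item[(a)] $\theta\mapsto X^\theta(\phi)$ is $C^1$ in $L^2(\PP)$ with derivative $\int_0^T\scapro{\partial_\theta X_t}{\phi_t}dt$;
\item[(b)] $X^\theta(\phi)\in\mathbb D^{1,2}$ and $D_s^WX^\theta(\phi)=\sigma\int_s^TJ_{s,t}^\ast\phi_t\,dt$;
\item[(c)] $J_{s,t}J_{r,s}=J_{r,t}$ almost surely for $r\le s\le t$;
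\item[(d)] $\sigma^{-1}+\sup_t\E\norm{\partial_\theta X_t}^p+\sup_{s\le t}\E\norm{J_{s,t}}^p$ is locally bounded in $\theta$ for all $p\ge1$.
\end{enumerate}
\end{assumption}

For an equation $dX_t=F_\theta(X_t)dt+\sigma dW_t$, the operator $J_{s,t}$ is the derivative of $X_t$ with respect to $X_s$. We define the \emph{local sensitivity} by
\[
G_{s,t}:=\partial_\theta X_t-J_{s,t}\partial_\theta X_s\ \text{ for }0\le s\le t,\qquad G_{s,t}:=\partial_\theta X_t\ \text{ for }s<0.
\]
For a window length $\tau>0$ put
\begin{equation}\label{EqSigma}
a_t:=\frac1\tau G_{t-\tau,t},\quad \rho_t:=\frac1\tau\int_{t-\tau}^tG_{s,t}\,ds,\quad
\Sigma_\theta:=\frac1\sigma\int_0^T\scapro{a_t}{dW_t}+\frac1\eps\int_0^T\scapro{\rho_t}{dV_t}.
\end{equation}

\begin{theorem}\label{ThmInfo}
Under Assumption \ref{Ass}, the score $\dot\ell_\theta(Y):=\E[\Sigma_\theta\,|\,Y]$ does not depend on $\tau$, and for all bounded measurable $f$
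\begin{equation}\label{EqScore}
\E_{\theta_1}[f]-\E_{\theta_0}[f]=\int_{\theta_0}^{\theta_1}\E_\theta[f\dot\ell_\theta]\,d\theta .
\end{equation}
The Fisher information $I(\theta):=\E_\theta[\dot\ell_\theta^2]$ and the Hellinger distance satisfy
\[
I(\theta)\le\frac2{\eps^2}\int_0^T\sup_{t-\eps/\sigma\le s\le t}\E\norm{G_{s,t}}^2\,dt,\qquad
H(\PP_{\theta_0},\PP_{\theta_1})\le\frac{\abs{\theta_1-\theta_0}}2\sup_{\theta\in[\theta_0,\theta_1]}I(\theta)^{1/2}.
\]
\end{theorem}

\begin{proof}
For a random direction $w=(w^W,w^V)$, Assumption \ref{Ass}(b) gives
\begin{equation}\label{EqEffect}
\scapro{DY(\phi)}{w}=\scapro{\phi}{\mathcal Ew},\quad\text{where}\quad(\mathcal Ew)_t:=\sigma\int_0^tJ_{s,t}w_s^W\,ds+\eps w_t^V .
\end{equation}
By (c) we have
\begin{equation}\label{EqCocycle}
J_{s,t}G_{r,s}=G_{r,t}-G_{s,t},\quad r\le s\le t,\ s\ge0,
\end{equation}
and therefore
\[
\int_0^tJ_{s,t}a_s\,ds=\frac1\tau\int_0^t(G_{s-\tau,t}-G_{s,t})\,ds=\frac1\tau\Big(\int_{-\tau}^0-\int_{t-\tau}^t\Big)G_{s,t}\,ds=\partial_\theta X_t-\rho_t .
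\]
So the adapted direction $w=(a/\sigma,\rho/\eps)$ satisfies $\mathcal Ew=\partial_\theta X$ and $\delta(w)=\Sigma_\theta$. For a $C_b^1$-function $f$ of finitely many $Y(\phi)$, the chain rule and duality yield
\begin{equation}\label{EqIBP}
\partial_\theta\E[f(Y)]=\E\scapro{Df(Y)}{w}=\E[f(Y)\Sigma_\theta]=\E_\theta[f\dot\ell_\theta].
\end{equation}
This identity determines $\dot\ell_\theta$. We integrate it in $\theta$. Since $\E[\Sigma_\theta^2]$ is locally bounded, the monotone class theorem gives \eqref{EqScore}. The bound on $I(\theta)\le\E[\Sigma_\theta^2]$ is It\^o's isometry with $\tau=\eps/\sigma$.

For a finite measurable partition $(A_i)$, the functions $p_i(\theta)=\PP_\theta(A_i)$ are absolutely continuous. By \eqref{EqScore} and the Cauchy--Schwarz inequality, $\sum_i(p_i')^2/(p_i+\eta)\le I$ almost everywhere, for all $\eta>0$. Hence the curve $\theta\mapsto((p_i(\theta)+\eta)^{1/2})_i$ has Euclidean speed at most $I^{1/2}/2$. Let $\eta\downarrow0$ and take the supremum over partitions.
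\end{proof}

\begin{example}
Let $dX_t=A_\theta X_tdt+dW_t$, $X_0=0$, on the $d$-dimensional torus. Suppose $A_\theta$ is a strictly dissipative elliptic operator of second order with constant coefficients, and $\theta$ multiplies a term of order $j$. Then $G_{s,t}=\int_s^te^{(t-r)A_\theta}(\partial_\theta A_\theta)X_r\,dr$. Summing over Fourier modes gives, for $2<d+2j<6$,
\[
I(\theta)\lesssim T\eps^{-2}\sum_{k\in\mathbb Z^d}\big(\eps^2\wedge(1+\abs k)^{-4}\big)(1+\abs k)^{2j-2}\lesssim T\eps^{-(d+2j-2)/2}.
\]
In this range we recover the sharp orders of \citet[Table 1]{PR25}. Their Gaussian bound also covers some higher dimensions, in which $\partial_\theta X_t\notin\HH$.
\end{example}

\section{Reduction to Gaussian information}\label{SecNull}

Fix $\theta$, a length $\tau>0$ and a strongly continuous contraction semigroup $(P_t)$ on $\HH$. We measure the distance from linearity by
\begin{equation}\label{EqKappa}
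\kappa:=\sup_{0\le t-s\le\tau}\big(\E\norm{J_{s,t}-P_{t-s}}^8\big)^{1/8}.
\end{equation}
Let $I_k=(t_k,t_{k+1}]\subset[0,T]$ be consecutive intervals of length $\tau$. Let $\cR_k$ be the closed space of all $w\in L^2(I_k;\HH^2)$ with
\begin{equation}\label{EqRk}
\sigma\int_{t_k}^tP_{t-s}w_s^W\,ds+\eps w_t^V=0\ \text{ for a.e. }t\in I_k,\qquad\int_{I_k}P_{t_{k+1}-s}w_s^W\,ds=0.
\end{equation}
Shifting the noise by such a $w$ does not change the observation of the linear equation with semigroup $(P_t)$. Let $\cG_k$ be generated by the variables $B(w)$ with $w\in L^2(I_k;\HH^2)\ominus\cR_k$.

\begin{theorem}\label{ThmNull}
Let Assumption \ref{Ass} hold. Let $F_k$ lie in the sum of the Wiener chaoses of order at most $m$ generated by $B$ on $I_k$, and put $F=\sum_kF_k$, $\bar F=\sum_k\E[F_k\,|\,\cG_k]$. Then, with $C_m$ depending only on $m$,
\begin{equation}\label{EqNull}
\norm{\E[F-\bar F\,|\,Y]}_2\le C_m\,\kappa(1+\kappa)(1+\sigma\tau/\eps)\Big(\sum_k\norm{F_k}_2^2\Big)^{1/2}.
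\end{equation}
In particular, $I(\theta)^{1/2}$ exceeds $\norm{\bar F}_2+\norm{\Sigma_\theta-F}_2$ by at most the right-hand side of \eqref{EqNull}.
\end{theorem}

\begin{remark}
The variable $\bar F$ is obtained from $F$ by a purely Gaussian computation. In the nonlinear model, a shift in $\cR_k$ leaves a small error. On $I_k$ we absorb this error in the measurement noise. On the next interval we remove it by the control of \citet{Bismut} and \citet{EL}. Because of this delay the control is adapted, and no Malliavin derivative of $J$ is needed. Controls that compensate only part of a perturbation are familiar from \citet{HM}.
\end{remark}

\begin{proof}
Replacing $F_k$ by $F_k-\E[F_k\,|\,\cG_k]$, we may assume $\E[F_k\,|\,\cG_k]=0$. Let $\mathcal N_k$ be the number operator of the noise restricted to $\cR_k$. It is at least one on variables with vanishing conditional expectation given $\cG_k$. Let $w^k$ be the projection of $D\mathcal N_k^{-1}F_k$ onto $\cR_k$. Then $F_k=\delta(w^k)$ and $\E\norm{w^k}^2\le\E[F_k^2]$. Moreover, $w^k$ is $\cF_{t_{k+1}}$-measurable and has chaos order at most $m-1$. By hypercontractivity,
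\begin{equation}\label{Eqw}
\norm{w^k}_4+\norm{Dw^k}_4\le C_m\norm{F_k}_2 .
\end{equation}
Define, on $[0,T]$,
\[
e_t^k:=\mathbf 1_{I_k}(t)\,\sigma\int_{t_k}^t(J_{s,t}-P_{t-s})w_s^{k,W}ds,\qquad
j_t^k:=\mathbf 1_{(t_{k+1},t_{k+1}+\tau]}(t)\,J_{t_{k+1},t}\,e^k_{t_{k+1}},
\]
and the adapted direction
\[
c_t^k:=\Big(\frac{j_t^k}{\sigma\tau},\ \Big(1-\frac{t-t_{k+1}}\tau\Big)\frac{j_t^k}\eps\Big).
\]
By \eqref{EqRk}, $(\mathcal Ew^k)_t$ equals $e_t^k$ for $t\le t_{k+1}$ and $J_{t_{k+1},t}e^k_{t_{k+1}}$ afterwards. The process $\mathcal Ec^k$ vanishes up to $t_{k+1}$ and also equals $J_{t_{k+1},t}e^k_{t_{k+1}}$ afterwards. Thus $\sum_kw^k$ and $c+(0,e/\eps)$ have the same image under $\mathcal E$, where $c=\sum_kc^k$ and $e=\sum_ke^k$. For $f$ as in \eqref{EqIBP} we conclude from \eqref{EqEffect} that
\[
\E[f(Y)F]=\E\Big[f(Y)\Big(\int_0^T\scapro{c_t}{dB_t}+\eps^{-1}\delta^V(e)\Big)\Big].
\]
Here $\delta^V$ is the divergence with respect to $V$, conditionally on $\cF_0$ and $W$. The $c^k$ have disjoint supports in time, and so have the $e^k$. It\^o's isometry and the standard $L^2$-bound for the divergence therefore give
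\[
\norm{\E[F\,|\,Y]}_2^2\le2\sum_k\Big(\E\norm{c^k}^2+\eps^{-2}\E\norm{e^k}^2+\eps^{-2}\E\norm{D^Ve^k}^2\Big).
\]
H\"older's inequality yields $\norm{e_t^k}_{8/3}\le\sigma\tau^{1/2}\kappa\norm{w^k}_4$ and $\norm{j_t^k}_2\le(1+\kappa)\sigma\tau^{1/2}\kappa\norm{w^k}_4$. Since $J$ does not depend on $V$, also $\norm{D^Ve_t^k}_2\le\sigma\tau^{1/2}\kappa\norm{Dw^k}_4$. Integrate the squares over intervals of length $\tau$ and use \eqref{Eqw}.
\end{proof}

\section{The KPZ equation under noise}\label{SecKPZ}

\subsection{Main result}

Let $\theta=(\nu,\sigma,\lambda)\in(0,\infty)^2\times\R$. We start \eqref{EqKPZ} in $X_0=\sigma(2\nu)^{-1/2}b$ with an $\cF_0$-measurable standard Brownian bridge $b$. The slope $\partial_xX_t$ is then stationary. For $\lambda\ne0$ the solution is
\[
X=\tfrac\nu\lambda\log Z,\qquad dZ_t=\nu\partial_x^2Z_t\,dt+\tfrac{\lambda\sigma}\nu Z_t\,dW_t,\qquad Z_0=e^{\lambda X_0/\nu},
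\]
and for $\lambda=0$ it solves the linear equation. We observe \eqref{EqY} with $\eps=\eps_n\to0$ and arbitrary $T=T_n\ge1$. Lemma \ref{LemFlow} below verifies Assumption \ref{Ass} on $\HH=L^2(\T)$ along every line in the parameter set. So the score $\dot\ell_\theta\in\R^3$ is well defined. Put
\begin{equation}\label{EqConst}
c_2:=\frac{\Gamma(1/4)^2}{16\pi^{3/2}},\qquad
c_3:=\frac23\int_{\R^4}\frac{(\omega_1k_2k_3+\omega_2k_3k_1+\omega_3k_1k_2)^2}{\prod_{j=1}^3(\omega_j^2+k_j^4)(1+\omega_j^2+k_j^4)}\,\frac{d\omega_1d\omega_2dk_1dk_2}{(2\pi)^4},
\end{equation}
where $\omega_3=-\omega_1-\omega_2$ and $k_3=-k_1-k_2$. The integral will be seen to be finite. The rate matrix and the Fisher matrix are
\[
r_n:=T_n^{-1/2}\diag\big(\eps_n^{3/4},\eps_n^{3/4},\eps_n^{1/2}\big),\qquad\cI(\theta):=U_\theta\,\cI_0\,U_\theta,
\]
with
\[
\cI_0:=\begin{pmatrix}\frac5{21}c_2&-\frac13c_2&0\\[2pt]-\frac13c_2&c_2&0\\[2pt]0&0&c_3\end{pmatrix},\qquad
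U_\theta:=\diag\Big(\frac{\sigma^{3/4}}{\nu^{5/4}},\frac1{(\sigma\nu)^{1/4}},\frac{\sigma^{3/2}}{\nu^{3/2}}\Big).
\]

\begin{theorem}\label{ThmKPZ}
Let $\eps_n\to0$ and $T_n\ge1$.
\begin{enumerate}
\item[(a)] Let $\theta_n\to\theta\in(0,\infty)^2\times\R$ and $\Delta_n:=r_n\dot\ell_{\theta_n}$. Under $\PP_{\theta_n}$ we have $\E[\Delta_n\Delta_n^\top]\to\cI(\theta)$ and $\Delta_n\Rightarrow\mathcal N(0,\cI(\theta))$. For every bounded sequence $v_n\in\R^3$,
\[
\log\frac{d\PP_{\theta_n+r_nv_n}}{d\PP_{\theta_n}}=v_n^\top\Delta_n-\tfrac12v_n^\top\cI(\theta)v_n+o_{\PP_{\theta_n}}(1).
\]
\item[(b)] For every compact $\Theta\subset(0,\infty)^2\times\R$ there are estimators $\hat\theta_n$ such that, for all sequences $\theta_n\to\theta$ in $\Theta$,
\[
r_n^{-1}(\hat\theta_n-\theta_n)=\cI(\theta)^{-1}\Delta_n+o_{\PP_{\theta_n}}(1)\ \Rightarrow\ \mathcal N(0,\cI(\theta)^{-1}).
\]
\end{enumerate}
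\end{theorem}

\begin{remark}\
\begin{enumerate}
\item[(a)] By the H\'ajek--Le Cam theory \citep[Chapter 8]{vdV}, $\hat\theta_n$ is locally asymptotically minimax at every interior point of $\Theta$, for all bounded continuous bowl-shaped losses. Table \ref{Tab} shows the diagonal of $\cI(\theta)^{-1}$.
\item[(b)] The estimator only uses test functions with spatial mean zero. It is unchanged when a function of time is added to $X$. So it does not rely on the choice of renormalisation constant, and an unknown growth velocity does not alter the optimal risk.
\item[(c)] For fixed $T$ the estimator is consistent, and $Y$ can be simulated from $X$. Hence the laws of $X$ for any two distinct parameters are indeed mutually singular.
\end{enumerate}
\end{remark}

\begin{proof} See Section \ref{SecLAN}. \end{proof}

\subsection{Standard units and the estimator}

The \emph{standard units} of $\theta$ are $\eps/\sigma$ for time, $(\nu\eps/\sigma)^{1/2}$ for length and $(\sigma^3\eps/\nu)^{1/4}$ for height. Keeping the names of all processes, the model under $\theta$ becomes
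\begin{equation}\label{EqStd}
\cL X=g(\partial_xX)^2+\dot W,\qquad Y(\phi)=\int X\phi+V(\phi)\qquad\text{on }[0,S]\times\T_L,
\end{equation}
where $\cL=\partial_t-\partial_x^2$, $\T_L=\R/L\mathbb Z$ and
\[
S=\frac{T\sigma}\eps,\qquad L=\Big(\frac\sigma{\nu\eps}\Big)^{1/2},\qquad g=\frac{\lambda\sigma^{3/4}\eps^{1/4}}{\nu^{5/4}},\qquad N=N_\theta:=SL.
\]
Along the sequences of Theorem \ref{ThmKPZ},
\begin{equation}\label{EqRegime}
L\to\infty,\qquad S\gtrsim L^2,\qquad g^2L\lesssim1.
\end{equation}
If the units of $\theta$ are kept fixed, nearby parameters correspond to coefficients near $(1,1,g)$. Let $\dot\ell^1,\dot\ell^2,\dot\ell^3$ be the scores for these three coefficients. The chain rule gives
\begin{equation}\label{EqScaling}
r_n\dot\ell_\theta=N^{-1/2}U_\theta(\dot\ell^1,\dot\ell^2,\dot\ell^3)^\top .
\end{equation}

Let $\mathcal C=\{\partial_x\phi:\phi\in C_c^\infty(\R^2)\}$ and $\cL^\ast=-\partial_t-\partial_x^2$. We introduce the observable and the invisible directions of the linear model,
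\[
\cO:=\{(\varphi,\cL^\ast\varphi):\varphi\in\mathcal C\},\qquad\cR:=\{(\cL\varphi,-\varphi):\varphi\in\mathcal C\}.
\]
Let $\cP$ be the span of all Wick products $:\!B(f_1)\cdots B(f_m)\!:$ with $m\in\{2,3\}$ and $f_j\in C_c^\infty(\R^2;\R^2)$, for white noise $B$ on the plane. Products with all $f_j\in\cO$ span $\cP_\cO$, and products with $f_1\in\cR$ span $\cP_\cR$. For $\psi\in\cP$, we obtain $\psi(z)$ by translating the test functions by $z=(t,x)$. For large $L$ and $t$ away from $0$ and $S$, the same formula defines $\psi(z)$ in the model \eqref{EqStd}.

Each $\psi\in\cP_\cO$ is a Wick polynomial $p(b_1,b_2,\ldots)$ in finitely many variables $b_j=W(\varphi_j)+V(\cL^\ast\varphi_j)$. For $g=0$ we have $b_j=Y(\cL^\ast\varphi_j)$. For general $g$ we therefore consider the statistic
\begin{equation}\label{EqpsiY}
\psi^Y(z):=p(y_1(z),y_2(z),\ldots),\qquad y_j(z):=Y\big(\cL^\ast\varphi_j(\cdot-z)\big).
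\end{equation}

\begin{definition}\label{DefEst}
Fix a compact box $\Theta'\subset(0,\infty)^2\times\R$ containing $\Theta$ in its interior, a vector $\psi\in\cP_\cO^3$ and a radius $\varrho_0>0$. For $\vartheta\in\Theta'$ express the data in the standard units of $\vartheta$. Let $\MM(\vartheta)\in\R^3$ be the average of $\psi^Y(z)$ over the points $z$ whose original coordinates lie in $[R'\eps,T-R'\eps]\times\T$. The constant $R'$ is so large that all test functions fit into the observation window. Put $M(\vartheta,\theta):=\E_\theta[\MM(\vartheta)]$. The estimator $\hat\theta_n^\psi$ is a measurable minimiser of
\[
\abs{\MM(\vartheta)-M(\vartheta,\vartheta)}
\]
over those $\vartheta\in\Theta'$ whose first two coordinates are within $\varrho_0$ of the pilot estimator from Lemma \ref{LemM}(c).
\end{definition}

The centring $M(\vartheta,\vartheta)$ is deterministic. We have no closed formula for it, but it only involves the equation over a time of order $\eps$. The estimator in Theorem \ref{ThmKPZ}(b) is $\hat\theta_n^\psi$ with $\psi$ changing slowly in $n$.

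\section{Expansion of the score}\label{SecScore}

Throughout this section we work along a sequence satisfying \eqref{EqRegime} and drop the index $n$.

\subsection{Local structure of the flow}

Consider the Cole--Hopf solution $\Phi_t$ on $\T_L$ with coefficients $(\nu,\sigma,g)$ and initial value $f=\varsigma b$, where $b$ is a standard Brownian bridge on $\T_L$. We treat the entries of $\alpha=(\nu,\sigma,g,\varsigma)$ as independent variables. They satisfy $g^2L\lesssim1$, and $\nu,\sigma,\varsigma$ stay in a compact subset of $(0,\infty)$. Put $\beta=g/\nu$ and let $\cZ_t(x,y)$ be the Green function of $\partial_t-\nu\partial_x^2-\beta\sigma\dot W$. Then
\begin{equation}\label{EqCH}
\Phi_t(x)-f(x)=\frac{\log U}\beta,\qquad U:=\int\cZ_t(x,y)e^{\beta(f(y)-f(x))}dy,
\end{equation}
and the derivative of $\Phi_t$ with respect to $f$ has the kernel
\[
J_t(x,y):=U^{-1}\cZ_t(x,y)e^{\beta(f(y)-f(x))}.
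\]
At $g=0$ this is the heat kernel $p_t(x-y)$ of $P_t=e^{t\nu\partial_x^2}$.

Let $\mathcal A_\varrho$ be generated by the restrictions of $f'$, $\dot W$ and $\dot V$ to $\{\abs x\le\varrho\}$. A sequence of functionals $F$ of $(f',W,V)$ is called \emph{quasi-local} if it is bounded in every $L^p$ and
\[
\lim_{\varrho\to\infty}\limsup_{L\to\infty}\norm{F-\E[F\,|\,\mathcal A_\varrho]}_2=0.
\]

\begin{lemma}\label{LemQL}
Quasi-locality is preserved under sums, products, fixed spatial translations, conditional expectation given $f'$, and perturbations tending to zero in every $L^p$. It is also preserved under integrals whose integrands have $L^p$-norms dominated by integrable functions independent of $L$. If $F$ is quasi-local with spatial translates $F(x)$, then
\begin{equation}\label{EqCov}
\int_{\T_L}\abs{\Cov(F,F(x))}\,dx=o(L).
\end{equation}
\end{lemma}

We write $\bar p_t(x)=t^{-1/2}e^{-c\abs x^2/t}$, where $c>0$ may change from line to line.

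\begin{lemma}\label{LemFlow}
Fix $R>0$ and let $0<t\le R$, $L\ge1$.
\begin{enumerate}
\item[(a)] $\Phi_t(x)-f(x)$ and $J_t(x,y)$ are smooth in $\alpha$ in every $L^p$. For each multi-index $j$,
\[
\norm{\partial_\alpha^j(\Phi_t(x)-f(x))}_p\lesssim1,\quad\norm{\partial_\alpha^jJ_t(x,y)}_p\lesssim\bar p_t(x-y),\quad\norm{\partial_gJ_t(x,y)}_p\lesssim t^{1/4}\bar p_t(x-y).
\]
For fixed $t,x,y$ all these variables are quasi-local.
\item[(b)] In operator norm on $L^2(\T_L)$ we have $\E\norm{J_t-P_t}^{2m}\lesssim g^{2m}L$ for all integers $m\ge1$.
\item[(c)] The stationary KPZ equation satisfies Assumption \ref{Ass}. For $s\ge0$, $J_{s,t}$ is the operator $J_{t-s}$ for the flow restarted at time $s$ in $f=X_s$. Moreover, $G_{s,t}$ is the derivative of this flow in $(\nu,\sigma,g)$, with $f$ held fixed.
\item[(d)] Let $\varsigma^2=1/2$. At $(\nu,\sigma,g)=(1,1,0)$ the three derivatives of $\Phi_t$ in $(\nu,\sigma,g)$ are $\int_0^tP_{t-r}F^i_r\,dr$, where
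\[
F^1=\partial_x^2\Phi,\qquad F^2=\dot W,\qquad F^3=\;:\!(\partial_x\Phi)^2\!:-\tfrac1{2L}.
\]
\end{enumerate}
\end{lemma}

\begin{proof} Both lemmas are proved in Appendix \ref{AppProofs}. \end{proof}

\subsection{Gaussian approximation of the score}

We return to standard units. For $\psi\in\cP$ write $[\psi]:=\int_Q\psi(z)\,dz$, and define $[\psi^Y]$ in the same way. Here $Q=[R_1,S-R_2]\times\T_L$, where $R_1,R_2$ are bounded and large enough for all test functions to fit. Changing $R_1,R_2$ alters $[\psi]$ only by $O(L^{1/2})=o(N^{1/2})$ in $L^2$.

For $q=(\omega,k)$ put $\hat f(q)=\int f(z)e^{i\scapro qz}dz$ and $\Lambda(q)=i\omega+k^2$, and abbreviate $\Lambda_j=\Lambda(q_j)$. Let $\cK=\cK_2\oplus\cK_3$, where $\cK_m$ consists of the symmetric $(\mathbb C^2)^{\otimes m}$-valued functions on $\{q_1+\dots+q_m=0\}$ with
\[
\norm K_\cK^2=m!\int\abs K^2\prod_{j<m}\frac{dq_j}{(2\pi)^2}<\infty.
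\]
To a Wick product $\psi$ we assign the kernel $\hat\psi=\Sym(\hat f_1\otimes\dots\otimes\hat f_m)\in\cK$, and we extend this linearly to $\cP$. The covariance function of $\psi(z)$ has compact support, and its integral is $\norm{\hat\psi}_\cK^2$ by Plancherel's theorem. Thus
\begin{equation}\label{EqCLT}
N^{-1}\Var[\psi]\to\norm{\hat\psi}_\cK^2,\qquad N^{-1/2}[\psi]\Rightarrow\mathcal N(0,\norm{\hat\psi}_\cK^2).
\end{equation}
For the second statement, split $Q$ into slabs of unit duration. Their contributions, divided by $L^{1/2}$, are finitely dependent and have bounded fourth moments by hypercontractivity.

With $\mathbf e_m:=\bigotimes_{j\le m}(1,\Lambda_j)/(1+\abs{\Lambda_j}^2)$ we define
\[
K_1:=-\frac{k_1^4}{\abs{\Lambda_1}^2}\,\mathbf e_2,\qquad K_2:=\mathbf e_2,\qquad K_3:=-\frac i3\,\frac{\omega_1k_2k_3+\omega_2k_3k_1+\omega_3k_1k_2}{\Lambda_1\Lambda_2\Lambda_3}\,\mathbf e_3 .
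\]
Their Gram matrix is $\cI_0$. Indeed, $\norm{K_3}_\cK^2=c_3$, and $K_3$ is orthogonal to $\cK_2$. In polar coordinates $\Lambda_1=re^{i\phi}$,
\[
\norm{K_2}_\cK^2=\frac1{2\pi^2}\int_0^\infty\frac{r^{1/2}\,dr}{(1+r^2)^2}\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\sqrt{\cos\phi}}=\frac1{2\pi^2}\cdot\frac{\sqrt2\pi}8\cdot\frac{\Gamma(1/4)^2}{\sqrt{2\pi}}=c_2.
\]
Finally $K_1=-\cos^2\!\phi\,K_2$, and inserting $\cos^2\phi$ or $\cos^4\phi$ multiplies the angular integral by $1/3$ or $5/21$.

\begin{proposition}\label{PropScore}
For $i=1,2,3$ the kernel $K_i$ lies in the closure of $\{\hat\psi:\psi\in\cP_\cO\}$ in $\cK$. For every $\psi\in\cP_\cO$,
\[
\limsup N^{-1/2}\big\lVert\dot\ell^i-\E\big[[\psi]\,\big|\,Y\big]\big\rVert_2\le\norm{\hat\psi-K_i}_\cK .
\]
\end{proposition}

\begin{proof}
Fix $i$ and let $a,\rho,\Sigma$ be given by \eqref{EqSigma} with $\tau=1$.

\emph{Step 1: the limiting integrands.} Put
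\[
\hat F^1(q)=-\frac{k^2}{\Lambda(q)},\qquad\hat F^2(q)=1,\qquad\hat F^3(q,q')=-\frac{kk'}{\Lambda(q)\Lambda(q')}.
\]
These are the Fourier kernels of $F^i$ from Lemma \ref{LemFlow}(d) in the linear model with stationary slope, apart from the constant $1/(2L)$. The operation $\int_{-r}^0P_{-s}(\cdot)\,ds$ multiplies a kernel by $h_r=(1-e^{-r\Lambda})/\Lambda$, evaluated at the total frequency. With $\bar h=\int_0^1h_r\,dr$ we have
\begin{equation}\label{Eqh}
h_1+\Lambda\bar h=1,\qquad\abs{h_1}+\abs{\bar h}\lesssim(1+\abs\Lambda)^{-1}.
\end{equation}
Let $\bar a,\bar\rho$ be the multiple integrals with respect to $W$ on the plane with kernels $h_1\hat F^i$ and $\bar h\hat F^i$. They depend on $W$ at negative times only. After integration over the time frequencies, their squared kernels are bounded by a multiple of
\begin{equation}\label{EqDom}
\frac1{1+k^2}\quad(i=1,2),\qquad\frac1{(1+(k+k')^2)(1+k^2+k'^2)}\quad(i=3).
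\end{equation}
For $i=3$ this holds because $k^2/(\pi\abs\Lambda^2)$ is a Cauchy density in $\omega$ with scale $k^2$, and scales add under convolution. The functions \eqref{EqDom} are integrable, so $\bar a,\bar\rho\in L^2$.

Let $a'$ be a multiple integral of the same order with a smooth kernel supported in $(-R,0)\times(-R,R)$ in each variable, where $R\ge1$. We claim that
\begin{equation}\label{EqPointwise}
\sup_{t\ge R,\,x}\norm{a_t(x)-a'(t,x)}_2\le\norm{\bar a-a'}_2+o(1),
\end{equation}
and likewise for $\rho$. For $s\in[t-1,t]$, identity \eqref{EqCocycle} reads $G_{s,t}=G_{t-R,t}-J_{s,t}G_{t-R,s}$. By stationarity and Lemma \ref{LemFlow}, this equals $\int_s^tP_{t-r}F_r^i\,dr+O(g)$ pointwise in $L^2$. Here $F^i$ is built from the linear solution started at time $t-R$ in $X_{t-R}$. The slope of this solution and the noise have the same joint law as in the stationary linear model on $\T_L$. Up to $o(1)$, the squared left-hand side of \eqref{EqPointwise} is therefore the Fourier integral for $\norm{\bar a-a'}_2^2$, with the spatial frequencies summed over a grid of mesh $2\pi/L$. After integration over the time frequencies, the integrand is continuous off the coordinate axes and dominated by \eqref{EqDom}. So the Riemann sums converge, which proves \eqref{EqPointwise}.

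For $t<R$ we have $\E\norm{a_t}^2+\E\norm{\rho_t}^2\lesssim L^2=o(N)$. This follows from Lemma \ref{LemFlow}(a) and $\norm{\partial_\theta X_0(y)}_p\lesssim L^{1/2}$.

\emph{Step 2: a local polynomial close to $\Sigma$.} For multiple integrals $a',\rho'$ of order $m-1$ put
\[
K(a',\rho'):=\Sym\big((\hat a',\hat\rho')(q_2,\ldots,q_m)\otimes(1,0)^{\otimes(m-1)}\big)\in\cK_m .
\]
Then $\norm{K(a',\rho')}_\cK^2\le m(\norm{a'}_2^2+\norm{\rho'}_2^2)$. Approximate $\bar a,\bar\rho$ in $L^2$ by Wick polynomials $a'',\rho''$ in variables $W(\phi)$ with $\phi\in C_c^\infty((-\infty,0)\times\R)$. For a smooth probability density $\phi_0$ supported sufficiently close to the origin, let
\[
\chi:=a''W(\phi_0)+\rho''V(\phi_0)\in\cP,\qquad a':=\int\phi_0(-z)a''(z)\,dz,\qquad\rho':=\int\phi_0(-z)\rho''(z)\,dz.
\]
Then $\hat\chi=K(a',\rho')$, and $a',\rho'$ can be made arbitrarily close to $\bar a,\bar\rho$. By the stochastic Fubini theorem, $[\chi]$ is an It\^o integral against $(W,V)$. Its integrand is $(a'(z),\rho'(z))$ outside two time layers of bounded width, and it is pointwise bounded in $L^2$ inside them. By Step 1 and It\^o's isometry, for each $\eta>0$ we can thus find $\chi\in\cP$ with
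\begin{equation}\label{EqChi}
\limsup N^{-1/2}\norm{\Sigma-[\chi]}_2\le\eta,\qquad\norm{\hat\chi-K(\bar a,\bar\rho)}_\cK\le\eta.
\end{equation}

\emph{Step 3: observable and invisible parts.} Elements of $\cO$ and $\cR$ have the Fourier transforms $\hat\varphi\,(1,\Lambda)$ and $\hat\varphi\,(\bar\Lambda,-1)$, and these two vectors form an orthogonal basis of $\mathbb C^2$. If $f\in L^2(\R^2;\R^2)$ is orthogonal to $\cO+\cR$, then $k\hat f(q)$ is orthogonal to both vectors for almost all $q$, so $f=0$. Hence $\cO+\cR$ is dense.

For a Wick product and any index $l$ we have $\norm{\hat\psi}_\cK\lesssim\norm{f_l}_{L^1}\prod_{j\ne l}\norm{f_j}_{L^2}$. Since $m\ge2$, we can replace the factors one after the other by elements of $\cO+\cR$, with an arbitrarily small error in $\cK$. In view of \eqref{EqCLT}, we may therefore assume in \eqref{EqChi} that $\chi=\chi_\cO+\chi_\cR$ with $\chi_\cO\in\cP_\cO$ and $\chi_\cR\in\cP_\cR$.

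Let $\Pi$ be the pointwise orthogonal projection onto the span of $\mathbf e_m$. Then $\Pi\hat\chi=\hat\chi_\cO$. The total frequency of $(q_2,\ldots,q_m)$ is $-q_1$, and $\Lambda(-q_1)=\bar\Lambda_1$. By \eqref{Eqh}, the vector $(h_1,\bar h)(-q_1)$ has scalar product one with $(1,\Lambda_1)$, just as $(1,0)$ has. This gives
\[
\Pi K(\bar a,\bar\rho)=\Sym\big(\hat F^i(q_2,\ldots,q_m)\big)\,\mathbf e_m=K_i .
\]
For $i=3$ we used that the real part of $\Lambda_1k_2k_3+\Lambda_2k_3k_1+\Lambda_3k_1k_2$ is $k_1k_2k_3(k_1+k_2+k_3)=0$. We obtain $\norm{\hat\chi_\cO-K_i}_\cK\le\eta$. This proves the first assertion and also shows $c_3<\infty$.

\emph{Step 4: the invisible part drops out.} Let the test functions of $\chi_\cR$ be supported in $(-R,R)^2$ with an integer $R$, and take $R_1,R_2\ge R+1$. Let $F_j$ be the integral of $\chi_\cR(z)$ over $Q\cap\{j\le t<j+1\}$. Then $\E[F_j^2]\lesssim L$, and $F_j$ depends on the noise in $(j-R,j+R+1]$ only. When $j$ runs through a residue class modulo $2R+1$, these intervals are consecutive. A translate of an element of $\cR$ supported in such an interval satisfies \eqref{EqRk}. Conditional expectation acts on a Wick product by projecting each factor, so $F_j$ has conditional mean zero given the corresponding $\sigma$-field $\cG_k$. We apply Theorem \ref{ThmNull} to each residue class. Since $\kappa^8\lesssim g^8L\to0$ by Lemma \ref{LemFlow}(b), we get
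\[
\big\lVert\E\big[[\chi_\cR]\,\big|\,Y\big]\big\rVert_2=o(N^{1/2}).
\]
As $\dot\ell^i=\E[\Sigma\,|\,Y]$, the limit superior in the proposition is at most $\eta+\norm{\hat\chi_\cO-\hat\psi}_\cK\le2\eta+\norm{\hat\psi-K_i}_\cK$. Let $\eta\downarrow0$.
\end{proof}

\subsection{Replacing the noise by the data}

Proposition \ref{PropScore} bounds the information from above. For equality we must show that $[\psi]$ is asymptotically a function of $Y$. The pointwise estimate $\psi^Y-\psi=O(g)$ is not sufficient, since it only gives an error $gN$, whereas we need $o(N^{1/2})$. The next result is of the same type as the Boltzmann--Gibbs principle of \citet{GJ14}.

\begin{proposition}\label{PropVar}
For every $\psi\in\cP_\cO$ we have $\Var([\psi^Y]-[\psi])=o(N)$.
\end{proposition}

\begin{proof}
We may assume $g\ne0$. After a shift in time, the functions $\varphi_j$ in \eqref{EqpsiY} are supported in $(0,R)\times(-R,R)$. Put $u_t=\partial_xX_t$ and
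\[
\zeta(z):=\psi^Y(z)-\psi(z),\qquad\Xi_t:=\int_{\T_L}\zeta(t,x)\,dx,\qquad m(u_t):=\E[\Xi_t\,|\,\cF_t].
\]
Let $\Phi^0$ be the linear solution with the same initial value $f=X_0$ as $\Phi=X$. At $z=0$,
\begin{equation}\label{Eqyb}
y_j-b_j=\int(\Phi-\Phi^0)\,\cL^\ast\varphi_j .
\end{equation}
By Lemma \ref{LemFlow}(a) and Taylor's formula, $g^{-1}(y_j-b_j)$ is quasi-local, and hence so is $g^{-1}\zeta(0)$. From \eqref{EqCov} we get $\Var(\Xi_0)=o(g^2L^2)=o(L)$. The variables $\Xi_t-m(u_t)$ are orthogonal at time lags larger than $R$. Their integral over time therefore has variance at most $2RS\Var(\Xi_0)=o(N)$.

It remains to treat $\int m(u_t)\,dt$. Let $\nabla_w$, $w\in\T_L$, be the Malliavin derivative with respect to the Gaussian field $u=f'$. As $u$ has spatial mean zero, $\nabla_w$ is only defined up to terms constant in $w$. Write $f(y)-f(x)=\int\mathbf 1_{[x,y]}u$, where $\mathbf 1_{[x,y]}$ is the signed indicator of the shorter arc from $x$ to $y$. The variables $b_j$ do not depend on $u$, so \eqref{EqCH} and \eqref{Eqyb} give
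\[
\nabla_wy_j=\iiint\cL^\ast\varphi_j(t,x)\big(J_t(x,y)-p_t(x-y)\big)\mathbf 1_{[x,y]}(w)\,dy\,dx\,dt.
\]
The indicator vanishes unless $\abs{x-y}\ge\abs w-R$. Expanding $J$ in $g$ with Lemma \ref{LemFlow}(a), we find
\[
\nabla_wy_j=gA_j(w)+g^2\tilde A_j(w).
\]
Both coefficients are quasi-local for fixed $w$ and have $L^p$-norms $O(e^{-\abs w})$. Moreover, $A_j(w)$ is a \emph{linear} functional of $(u,W)$, because $\partial_gJ|_{g=0}$ is linear by \eqref{EqCH}. By the chain rule,
\[
\nabla_w\zeta(0)=\sum_j\partial_jp(y)\nabla_wy_j=g\sum_j\partial_jp(b)A_j(w)+g^2\tilde A(w),
\]
where $\tilde A(w)$ is again quasi-local with $L^p$-norms $O(e^{-\abs w})$.

Now $\partial_jp(b)$ is a Wick polynomial with terms of degree one and two. It is thus centred, and it is independent of $u$. So the part of $A_j(w)$ that is linear in $u$ does not contribute to $\E[\partial_jp(b)A_j(w)\,|\,u]$, and this conditional expectation is deterministic. Integrating over all spatial translates, we arrive at
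\[
\nabla_wm(u)=g\cdot\text{const}+g^2\gamma(w),
\]
where $\gamma(w)$ is the translate by $w$ of a quasi-local variable. Let $e_k$, $k\in(2\pi/L)\mathbb Z\setminus\{0\}$, be the real orthonormal Fourier basis of the functions with mean zero. The constant is orthogonal to all $e_k$, and by \eqref{EqCov}
\[
\sup_k\E\scapro\gamma{e_k}^2\le2\int_{\T_L}\abs{\Cov(\gamma(0),\gamma(w))}\,dw=o(L).
\]
Since $\sum_kk^{-2}=L^2/12$, Lemma \ref{LemKV} bounds the variance of $\int m(u_t)\,dt$ by $Sg^4L^2\,o(L)$. This is $o(N)$ by \eqref{EqRegime}.
\end{proof}

\section{Local asymptotic normality and efficiency}\label{SecLAN}

We use the coordinates $\theta^\circ=(\nu,\sigma,\eps^{1/4}\lambda)$. In them the local shift $r_nv$ becomes $T^{-1/2}\eps^{3/4}v$, which is of order $N^{-1/2}$ in every direction.

\begin{lemma}\label{LemM}
In Definition \ref{DefEst}, fix $\psi$. The following holds uniformly over $\theta\in\Theta'$.
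\begin{enumerate}
\item[(a)] The derivatives of $M(\vartheta,\theta)$ of any fixed order in $(\vartheta^\circ,\theta^\circ)$ are bounded.
\item[(b)] $\E_\theta\sup_{\vartheta\in\Theta'}\abs{\partial_{\vartheta^\circ}(\MM(\vartheta)-M(\vartheta,\theta))}^2\to0$.
\item[(c)] There is a consistent pilot estimator of $(\nu,\sigma)$ with values in the projection of $\Theta'$.
\end{enumerate}
\end{lemma}

\begin{proof} See Appendix \ref{AppProofs}. \end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKPZ}]
For part (a), let $\Theta$ be a compact neighbourhood of $\theta$. Given $\eta\in(0,1)$, choose $\psi\in\cP_\cO^3$ with $\norm{\hat\psi_i-K_i}_\cK\le\eta$. Below, $C$ does not depend on $\eta$ or $\psi$. Put
\[
\Delta^\psi(\vartheta):=N_\vartheta^{1/2}U_\vartheta\big(\MM(\vartheta)-M(\vartheta,\vartheta)\big),\qquad\Delta^\psi:=\Delta^\psi(\theta_n).
\]
By Proposition \ref{PropVar}, the centred statistic $[\psi_i^Y]-\E[\psi_i^Y]$ differs from $[\psi_i]$ by $o(N^{1/2})$ in $L^2$. Being a function of $Y$, it differs from $\E[[\psi_i]\,|\,Y]$ by no more than that. Proposition \ref{PropScore} and \eqref{EqScaling} hold along every convergent sequence of parameters, so
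\begin{equation}\label{EqApprox}
\limsup_{n\to\infty}\sup_{\vartheta\in\Theta'}\norm{r_n\dot\ell_\vartheta-\Delta^\psi(\vartheta)}_{L^2(\PP_\vartheta)}\le C\eta .
\end{equation}
By \eqref{EqCLT}, $\Delta^\psi$ is asymptotically normal under $\PP_{\theta_n}$, and its covariance converges to a matrix within $C\eta$ of $\cI=\cI(\theta)$. As $\eta$ is arbitrary, the two statements on $\Delta_n$ follow.

Identity \eqref{EqIBP} extends to polynomials in $Y$, because all moments are finite by Lemma \ref{LemFlow}. With $\partial_2$ the derivative in the second argument, we obtain
\begin{equation}\label{EqJ}
\cJ_n:=N_{\theta_n}^{1/2}U_{\theta_n}\,\partial_2M(\theta_n,\theta_n)\,r_n=\E_{\theta_n}[\Delta^\psi\Delta_n^\top],\qquad\limsup_n\abs{\cJ_n-\cI}\le C\eta.
\end{equation}

\emph{Proof of the expansion in (a).} Write $v=v_n$ and $\theta_{n,s}=\theta_n+sr_nv$ for $s\in[0,1]$. By Lemma \ref{LemM}(a,b),
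\[
\Delta^\psi(\theta_{n,s})=\Delta^\psi-s\cJ_nv+o(1)\quad\text{in }L^2(\PP_{\theta_{n,s}}),
\]
uniformly in $s$. By \eqref{EqApprox} and \eqref{EqJ}, the score of the path $s\mapsto\PP_{\theta_{n,s}}$ is therefore
\[
v^\top\Delta^\psi-s\,v^\top\cI v+\xi_s,\qquad\limsup_n\sup_s\norm{\xi_s}_{L^2(\PP_{\theta_{n,s}})}\le C\eta.
\]
For $c>0$ and measurable $f$ with $\abs f\le1$ put
\[
f_s:=f\,\mathbf 1(\abs{\Delta^\psi}\le c)\exp\big(-s\,v^\top\Delta^\psi+\tfrac12s^2v^\top\cI v\big).
\]
This path is $C^1$ in supremum norm. Applying \eqref{EqScore} on a fine partition of $[0,1]$ gives the product rule
\[
\E_{\theta_{n,1}}[f_1]-\E_{\theta_n}[f_0]=\int_0^1\E_{\theta_{n,s}}[f_s\xi_s]\,ds.
\]
Taking the supremum over $f$, we find, with $C_c$ independent of $\eta$,
\[
\limsup_n\E_{\theta_n}\Big[\mathbf 1(\abs{\Delta^\psi}\le c)\,\Big|\frac{d\PP_{\theta_{n,1}}}{d\PP_{\theta_n}}e^{-v^\top\Delta^\psi+v^\top\cI v/2}-1\Big|\Big]\le C_c\,\eta.
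\]
Also $\limsup_n\PP_{\theta_n}(\abs{\Delta^\psi}>c)\le Cc^{-2}$. Use \eqref{EqApprox}, let $\eta\downarrow0$ and then $c\to\infty$.

\emph{Proof of (b).} Let $\Psi(\vartheta)=\MM(\vartheta)-M(\vartheta,\vartheta)$, and let $A_n$ be the derivative $\partial_2M(\theta_n,\theta_n)$ in the coordinates $\theta^\circ$. For small $\eta$ and large $n$, \eqref{EqJ} shows $\abs{A_n^{-1}}\le C$. We have $\Psi(\theta_n)=O_\PP(N^{-1/2})$. By Lemma \ref{LemM}(a,b), uniformly in $\vartheta\in\Theta'$,
\begin{equation}\label{EqZ}
\Psi(\vartheta)=\Psi(\theta_n)-\big(A_n+o_\PP(1)+O(\abs{\vartheta^\circ-\theta_n^\circ})\big)(\vartheta^\circ-\theta_n^\circ).
\end{equation}
With probability tending to one, $\theta_n$ is admissible in Definition \ref{DefEst} and all admissible $\vartheta$ satisfy $\abs{\vartheta^\circ-\theta_n^\circ}\le2\varrho_0$. Here we use Lemma \ref{LemM}(c) and that the third coordinate of $\vartheta^\circ$ is $O(\eps^{1/4})$. Choose $\varrho_0$ small, depending on $\psi$. Then $\abs{\Psi(\hat\theta_n^\psi)}\le\abs{\Psi(\theta_n)}$ and \eqref{EqZ} imply $(\hat\theta_n^\psi)^\circ-\theta_n^\circ=O_\PP(N^{-1/2})$.

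The point with coordinates $\theta_n^\circ+A_n^{-1}\Psi(\theta_n)$ is also admissible with probability tending to one, and there $\Psi=o_\PP(N^{-1/2})$. Hence $\Psi(\hat\theta_n^\psi)=o_\PP(N^{-1/2})$, and \eqref{EqZ} gives
\[
r_n^{-1}(\hat\theta_n^\psi-\theta_n)=\cJ_n^{-1}\Delta^\psi+o_\PP(1).
\]
By \eqref{EqApprox}, \eqref{EqJ} and compactness,
\[
\limsup_n\sup_{\vartheta\in\Theta}\E_\vartheta\big[\abs{r_n^{-1}(\hat\theta_n^\psi-\vartheta)-\cI(\vartheta)^{-1}r_n\dot\ell_\vartheta}\wedge1\big]\le C\eta.
\]
Take $\eta=1/l$ with the corresponding $\psi$ and $\varrho_0$, and let $l=l_n\to\infty$ so slowly that the supremum tends to zero. This defines $\hat\theta_n$.
\end{proof}

\appendix

\section{Notation}\label{AppNot}

The relation $a\lesssim b$ means $a\le Cb$. The constant may depend on the compact parameter set and on fixed quantities such as $R$, $p$ and $\psi$, but not on $\eps$, $T$, $L$ or $S$. For a random variable with values in a normed space, $\norm F_p=(\E\norm F^p)^{1/p}$. Malliavin derivatives of Hilbert space-valued variables carry the Hilbert--Schmidt norm. On $\T_L$, which we identify with $[-L/2,L/2)$, $\abs x$ is the distance to the origin. $\Sym$ averages over simultaneous permutations of frequencies and tensor factors. The symbol $\Rightarrow$ denotes convergence in law. For Wick products, hypercontractivity and Gaussian conditioning we refer to \citet{Janson}.

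\section{Further proofs}\label{AppProofs}

\subsection{Proofs for Section \ref{SecScore}}

\begin{proof}[Proof of Lemma \ref{LemQL}]
Write $F_\varrho=\E[F\,|\,\mathcal A_\varrho]$. By interpolation, the defining limit also holds in $L^4$, which settles products. By independence, $\E[F_\varrho\,|\,f']$ is $\mathcal A_\varrho$-measurable. Integrals are handled by Minkowski's inequality, the reverse Fatou lemma and dominated convergence. The other stability properties are immediate.

The field $f'$ has covariance $\varsigma^2(\delta_0(x-y)-L^{-1})$. So the correlation between linear functionals of $(f',W,V)$ on two disjoint windows of length $2\varrho$ is at most $2\varrho/(L-2\varrho)$. The same bound holds for nonlinear functionals by the Gaussian maximal correlation theorem \citep[Chapter 10]{Janson}. For $\abs x>2\varrho$ we thus get
\[
\abs{\Cov(F,F(x))}\le2\norm F_2\norm{F-F_\varrho}_2+\frac{2\varrho}{L-2\varrho}\norm F_2^2,
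\]
and \eqref{EqCov} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemFlow}]
\emph{Proof of (a).} We use the chaos expansion $\cZ=\sum_{m\ge0}(\beta\sigma)^m\cZ^{(m)}$, where
\[
\cZ_t^{(m)}(x,y)=\int_{0<t_1<\dots<t_m<t}\int_{\T_L^m}\prod_{l=0}^mp_{t_{l+1}-t_l}(x_{l+1}-x_l)\prod_{l=1}^mW(dt_l,dx_l)
\]
with $(t_0,x_0)=(0,y)$ and $(t_{m+1},x_{m+1})=(t,x)$. Each derivative of $p_s$ in $\nu$ is bounded by a multiple of a periodic heat kernel $p_s^\ast$ with larger diffusivity. Moreover $(p_s^\ast)^2\lesssim s^{-1/2}p_s^\ast$ for $s\le R$. It\^o's isometry, the Chapman--Kolmogorov equation and Dirichlet's integral give
\[
\norm{\partial_\nu^j\cZ_t^{(m)}(x,y)}_2^2\le\frac{C^{m+1}t^{(m-1)/2}}{\Gamma((m+1)/2)}\,p_t^\ast(x-y)\le\frac{C'^{\,m+1}t^{m/2}}{\Gamma((m+1)/2)}\,\bar p_t(x-y)^2.
\]
By hypercontractivity, the series and all its derivatives converge in every $L^p$. They are bounded by a multiple of $\bar p_t(x-y)$, and a derivative in $\beta$ gains a factor $t^{1/4}$. The increment $f(y)-f(x)$ is Gaussian with variance $\lesssim\abs{x-y}\le L$. As $\beta^2L\lesssim1$, the factor $e^{\beta(f(y)-f(x))}$ is bounded in every $L^p$. Differentiating it produces powers of the increment, and $\abs x^{1/2}\bar p_t(x)\lesssim t^{1/4}\bar p_t(x)$. So the numerator of $J$ satisfies the bounds claimed for $J$. It follows that all derivatives of $U$ are bounded in $L^p$, and $\norm{\partial_\beta U}_p\lesssim t^{1/4}$.

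For negative moments we use
\[
U\ge e^{-2\abs\beta\sup\abs f}\int\cZ_t(x,y)\,dy.
\]
Rescale to the unit circle. Since $\beta^2L\lesssim1$, the exponent is a bounded multiple of the supremum of a standard bridge. The integral becomes the solution in Lemma \ref{LemNeg} at bounded time and bounded coupling. Hence $\norm{U^{-1}}_p\lesssim1$, and $U^{-1}$ and $\log U$ are smooth with bounded derivatives in every $L^p$. At $\beta=0$ we have $U=1$, so
\[
\Phi_t(x)-f(x)=\int_0^1(\partial_\beta\log U)(r\beta)\,dr .
\]
This proves smoothness, including at $g=0$, and all the bounds.

At $g=0$, each derivative in (a) is a polynomial in the variables $\partial_\nu^j\cZ_t^{(m)}(x,y)(f(y)-f(x))^l$ and their integrals over $y$. The increments of $f$ are local. The variable $\partial_\nu^j\cZ^{(m)}_t(x,y)$ is quasi-local, because the Gaussian bound makes the mass of its squared kernel on $\{\max_l\abs{x_l}>\varrho\}$ small uniformly in $L$. By Lemma \ref{LemQL}, the derivatives at $g=0$ are quasi-local. Those at $g$ differ from them by $O(g)=o(1)$.

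\emph{Proof of (b).} The kernel of $E=J_t-P_t$ has $L^p$-norm $\lesssim\abs gt^{1/4}\bar p_t(x-y)$. By H\"older's inequality, with $x_{2m+1}=x_1$,
\[
\E\norm E^{2m}\le\E\trace(E^\ast E)^m\lesssim g^{2m}t^{m/2}\int_{\T_L^{2m}}\prod_{l=1}^{2m}\bar p_t(x_l-x_{l+1})\,dx\lesssim g^{2m}t^{(m-1)/2}L.
\]

\emph{Proof of (c).} Let $\cZ_{s,t}$ be the Green function on $[s,t]$ and $Z_t=e^{\beta X_t}$. The chaos expansion gives the composition rule $\cZ_{s,t}\cZ_{r,s}=\cZ_{r,t}$, as well as
\[
Z_t(x)=\int\cZ_{s,t}(x,y)Z_s(y)\,dy,\qquad D^W_{s,y}Z_t(x)=\beta\sigma\cZ_{s,t}(x,y)Z_s(y).
\]
With $J_{s,t}(x,y)=\cZ_{s,t}(x,y)Z_s(y)/Z_t(x)$, parts (b) and (c) of Assumption \ref{Ass} follow. For $\beta=0$ they are the usual linear formulas. Parts (a) and (d) of the assumption follow from stationarity and from (a) and (b) above, with $R$ equal to the observation time. Finally, differentiate the identity for $Z_t$ by the product rule. The dependence of $X_s$ on the parameter contributes $J_{s,t}\partial_\theta X_s$ to $\partial_\theta X_t$, and the rest is the derivative with $X_s$ held fixed. The case $\beta=0$ follows by continuity.

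\emph{Proof of (d).} The first two formulas follow by differentiating the linear equation. For the third, expand $e^{g\Phi}=1+gZ_1+g^2Z_2+O(g^3)$. Then $Z_1$ is the linear solution, and $\cL Z_2=Z_1\dot W$ with $Z_2(0)=f^2/2$. Also $\partial_g\Phi|_{g=0}=Z_2-Z_1^2/2$. Truncate $f$ and $W$ to their $2l+1$ lowest Fourier modes. It\^o's formula gives
\[
\cL\big(Z_2-\tfrac12Z_1^2\big)=(\partial_xZ_1)^2-\frac{2l+1}{2L},\qquad\E[(\partial_xZ_1)^2]=\frac{2l}{2L}.
\]
In the mild form of this identity both sides converge in $L^2$ as $l\to\infty$, the right-hand side by the bound \eqref{EqDom}.
\end{proof}

\subsection{Proofs for Section \ref{SecLAN}}

\begin{proof}[Proof of Lemma \ref{LemM}]
We use the units $\eps$, $\eps^{1/2}$, $\eps^{1/4}$ for time, length and height. Then the noise level is one, $L=\eps^{-1/2}$, and the coefficients of the equation are $\theta^\circ$. The statistic $\MM(\vartheta)$ is an average of translates of a polynomial in variables $Y(\phi_{j,\vartheta})$. Each $\phi_{j,\vartheta}$ is a dilation of $\cL^\ast\varphi_j$. It has spatial mean zero and depends smoothly on the first two coordinates of $\vartheta$, and on nothing else. By stationarity we may restart the flow just before the supports, with $\varsigma=\sigma(2\nu)^{-1/2}$. Then
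\[
Y(\phi)=\int\phi\,(\Phi-f)+\int\phi\,(f-f(0))+V(\phi),
\]
and (a) follows from Lemma \ref{LemFlow}(a).

Every $\vartheta$-derivative of the polynomial is quasi-local. By \eqref{EqCov} its spatial average has variance $o(1)$, and further averaging in time does not increase the variance. Now (b) follows from dominated convergence in $\vartheta$ and the Sobolev embedding $H^3\subset C^1$ in two variables.

For (c), fix $\varphi\in\mathcal C$ with $\norm\varphi_{L^2}=1$ and let $\pi(dq)=\abs{\hat\varphi(q)}^2dq/(2\pi)^2$. Average $Y(\phi(\cdot-z))^2-\norm\phi_{L^2}^2$ over $z$, for $\phi=\partial_x^2\varphi$ and for $\phi=\partial_t\varphi$. As before, the variances tend to zero. The means differ by $O(\eps^{1/4})$ from those in the linear model, which are Riemann sums for
\[
\mu_1=\sigma^2\int\frac{\pi(dq)}{\omega^2k^{-4}+\nu^2},\qquad\mu_2=\sigma^2-\nu^2\mu_1 .
\]
The ratio $\mu_2/\mu_1$ depends on $\nu$ only. Its derivative in $\nu^2$ is
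\[
\frac{\int(\omega^2k^{-4}+\nu^2)^{-2}d\pi}{\big(\int(\omega^2k^{-4}+\nu^2)^{-1}d\pi\big)^2}-1>0.
\]
So $(\nu,\sigma)\mapsto(\mu_1,\mu_2)$ is continuous and injective. The minimum distance estimator over the compact parameter set is therefore uniformly consistent.
\end{proof}

\section{Auxiliary results}\label{AppAux}

\begin{lemma}\label{LemNeg}
Let $dZ_t=\partial_x^2Z_t\,dt+\beta Z_t\,dW_t$ on $\T$ with $Z_0=1$. For every $p\ge1$, $\E[Z_t(x)^{-p}]$ is bounded on bounded sets of $(t,\beta)$.
\end{lemma}

\begin{proof}
For fixed $t,\beta$, finiteness is Theorem 2 of \citet{MN} under Dirichlet conditions, and the periodic solution dominates a Dirichlet solution. See also the appendix of \citet{GK} for the torus. The solution for a shorter time is, in law, the conditional expectation of $Z_t(x)$ given the most recent part of the noise. The solution with coupling $r\beta$, $\abs r\le1$, is its conditional expectation given $W^1$ when $W=rW^1+(1-r^2)^{1/2}W^2$. Jensen's inequality yields the uniformity.
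\end{proof}

\begin{lemma}\label{LemKV}
In the model \eqref{EqStd} the slope $u_t=\partial_xX_t$ is a stationary Markov process. If $m(u_0)\in\mathbb D^{1,2}$, then, with a universal constant $C$ and for all $t>0$,
\[
\Var\Big(\int_0^tm(u_s)\,ds\Big)\le Ct\sum_{k\in(2\pi/L)\mathbb Z\setminus\{0\}}k^{-2}\,\E\scapro{\nabla m(u_0)}{e_k}^2 .
\]
\end{lemma}

\begin{proof}
For the invariance of the bridge see \citet{BG} and \citet{FQ}. The process $u$ has the law of the energy solution of the stochastic Burgers equation. This solution is constructed by \citet{GJ13} and identified with the Cole--Hopf slope by \citet[Section 2.3]{GP}. Energy solutions satisfy the inequality of \citet{KV},
\[
\E\Big[\Big(\int_0^tF(u_s)\,ds\Big)^2\Big]\le Ct\,\E\big[F(u_0)\,(-\mathsf L)^{-1}F(u_0)\big],
\]
for centred $F\in L^2$, where $\mathsf L$ is the generator of the linear equation; see Section 3 of \citet{GP} and their appendix on the periodic case. The constant does not depend on the coupling, because the nonlinear drift cancels between the forward and the backward martingale decomposition. By scaling it does not depend on $L$ either.

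Expand $m=\sum_{\mathbf n}m_{\mathbf n}H_{\mathbf n}$ in normalised Hermite polynomials of the coordinates $\scapro{u_0}{e_k}$. The eigenvalue of $-\mathsf L$ on $H_{\mathbf n}$ is $\sum_kn_kk^2$. For $\mathbf n\ne0$ its inverse is at most $\sum_kn_kk^{-2}$. It remains to note that $\sum_{\mathbf n}n_km_{\mathbf n}^2=\frac12\E\scapro{\nabla m}{e_k}^2$.
\end{proof}

\end{document}
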